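\documentclass[]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Mb}{\mathbf M}
\newcommand{\Bb}{\mathbf B}
\newcommand{\haus}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Rc}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\llcorner}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\tz}{\tilde z}
\newcommand{\trho}{\tilde\rho}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
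\newtheorem{definition}[theorem]{Definition}

\title{Uniqueness of boundary tangent flows\\ for Brakke flows of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, if one tangent flow of an integral Brakke flow at a point of its fixed boundary lies in a wedge, then the tangent flow at that point is unique and is a static union of half-planes. Dimension, codimension and multiplicities are arbitrary. In particular, a flow in a uniformly convex domain, with boundary on the boundary of the domain, has a unique tangent flow at every boundary point. With no assumption on the position of the flow, we prove uniqueness at almost every boundary point and a decomposition theorem on an open dense set. The main tool is a monotonicity formula for the distribution of the angle around the boundary.
\end{abstract}

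\section{Introduction}

In this paper, we study how a weak solution of the mean curvature flow meets a fixed boundary when nothing is assumed on its multiplicity. We work with the $m$-dimensional integral Brakke flows with boundary in $\RR^d$ introduced by White \cite{white}. The boundary $\Gamma$ is an $(m-1)$-dimensional submanifold of class $C^{1,\alpha}$, and we allow it to carry any bounded multiplicity (Definition \ref{def:bf}).

Gasparetto \cite{gasparetto} proved that such a flow is $C^{1,\beta}$ up to $\Gamma$ wherever it is close to a half-plane of multiplicity one. Other local models do occur. Given an $(m-1)$-dimensional subspace $\Gamma_0$, an \emph{open book} with spine $\Gamma_0$ is a measure
\begin{equation}\label{eq:book}
\Bb=\sum_{i=1}^n\theta_i\,\haus^m\rest\{y+\rho\omega_i\colon y\in\Gamma_0,\ \rho>0\},
\end{equation}
where $n\ge0$, the $\omega_i$ are distinct unit vectors orthogonal to $\Gamma_0$ and the $\theta_i$ are positive integers. The half-planes are its \emph{pages}. A \emph{wedge} with spine $\Gamma_0$ is a set
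\[
\{y+z\colon y\in\Gamma_0,\ z\in\Gamma_0^\perp,\ z\cdot v\ge\delta|z|\},
\]
where $v\in\Gamma_0^\perp$ is a unit vector and $\delta\in(0,1)$. A Brakke flow may lose mass at any moment, so tangent flows are only considered at negative times. We say that a flow is \emph{tangent to $\Bb$} at a point if the static flow $\Bb$ is its only tangent flow there. Our main result is the following.

\begin{theorem}[Uniqueness]\label{thm:main}
Let $\Mb=\{M_t\}_{t\in I}$ be an integral Brakke flow with boundary $\Gamma$ and let $X_0=(x_0,t_0)\in\Gamma\times I$. Assume that some tangent flow at $X_0$ is supported in a wedge with spine $T_{x_0}\Gamma$. Then $\Mb$ is tangent to an open book at $X_0$.
\end{theorem}

The theorem applies, for instance, when a tangent flow is a half-plane of any multiplicity. There is no assumption of minimality, stability or orientability, and none on the density at nearby points. Thus the flow may have singularities accumulating at $X_0$, and sheets may detach from $\Gamma$ arbitrarily close to $X_0$. In two natural situations we obtain uniqueness along the whole boundary.

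\begin{corollary}\label{cor:convex}
Let $\Omega\subset\RR^d$ be open, let $\Gamma\subset\partial\Omega$ and let $\Mb$ be an integral Brakke flow in $\RR^d\times I$ with boundary $\Gamma$, supported in $\overline\Omega$. Assume one of the following:
\begin{enumerate}
\item $\Omega$ is bounded and uniformly convex, and $\Gamma$ is compact and of class $C^2$;
\item $d=m+1$ and $\Omega$ is of class $C^{1,\alpha}$.
\end{enumerate}
Then $\Mb$ is tangent to an open book at every point of $\Gamma\times I$.
\end{corollary}

For a flow in general position, a boundary tangent flow need not be an open book: White \cite{whitesing} showed that non-orientable shrinkers arise. Our second theorem says that such points are exceptional.

\begin{theorem}[Structure at the boundary]\label{thm:structure}
Let $\Mb$ be any integral Brakke flow with boundary $\Gamma$.
\begin{enumerate}
\item At $\haus^{m-1}\times\Lc^1$-almost every $X\in\Gamma\times I$, $\Mb$ is tangent to an open book $\Bb_X$.
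\item The same holds at every point of a relatively open and dense set $\Rc\subset\Gamma\times I$, and $X\mapsto\Bb_X$ is continuous on $\Rc$.
\item Near $X\in\Rc$, the part of the flow outside $\Gamma$ is a disjoint union of flows, one for each page of $\Bb_X$. Those which correspond to pages of multiplicity one are smooth, and are $C^{1,\beta}$ up to $\Gamma$ for some $\beta=\beta(d,\alpha)>0$.
\end{enumerate}
\end{theorem}

We do not obtain a rate of convergence in Theorem \ref{thm:main}, and we do not claim that the pieces corresponding to pages of higher multiplicity are smooth.

All three statements rest on one computation. Suppose for simplicity that $\Gamma=\Gamma_0$, and write $x=y+\rho\omega$ with $y\in\Gamma_0$, $\rho\ge0$ and $\omega$ in the unit sphere of $\Gamma_0^\perp$. Let $\Psi$ be the $m$-dimensional backward heat kernel and let $P$ be the projection onto $(\Gamma_0\oplus\RR\omega)^\perp$. For every smooth function $g\ge0$ on the sphere, with spherical Hessian $D^2g$, we show that
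\begin{equation}\label{eq:intro}
\frac{d}{dt}\int g(\omega)\frac{\rho^2}{|t|}\Psi\,dM_t\le\int(gP-D^2g)\colon T_xM_t\ \frac{\Psi}{|t|}\,dM_t.
\end{equation}
On the book \eqref{eq:book}, the integral on the left equals $\sum\theta_ig(\omega_i)$, so these integrals determine the book. The right-hand side is quadratic in the tilt of $T_xM_t$ with respect to $\Gamma_0\oplus\RR\omega$. In a wedge one can choose $g$ so convex that the right-hand side is negative, and this bounds the total squared tilt over all scales. With this bound, \eqref{eq:intro} shows that the integral has a limit for \emph{every} $g$. No approximation by graphs is involved, which is why the multiplicity plays no role.

The theorems on uniqueness of tangent flows at a prescribed point that we know of concern models of multiplicity one; see \cite{schulze,CM,CS} and, for triple junctions, \cite{ST}, which follows Simon's method \cite{simoncyl}. At the boundary, White \cite{white} proved that a \emph{standard} flow of hypersurfaces is regular wherever a tangent flow lies in a wedge. That conclusion fails in our generality. A triple junction can run into $\Gamma$ \cite[Section 1]{white}, and in $\RR^3$ three rays contained in an open half-space, whose directions have a sum of length at most one, form a static standard flow with boundary.

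For static flows, the multiplicity one case is Allard's boundary regularity theorem \cite{allard75}. Higher boundary multiplicity has been treated for \emph{area-minimizing currents}: uniqueness of tangent cones at a convex boundary is due to De Lellis, Nardulli and Steinbr\"uchel \cite{DNS} for $m=2$ and to Fleschler \cite{fleschler} for all $m$. The latter work also gives a power rate and a decomposition theorem, which is the model for ours. Density of regular boundary points for minimizing currents was proved in \cite{DDHM}. Our results extend the uniqueness and decomposition statements, without the rate, from minimizers to stationary varifolds and to Brakke flows. To our knowledge, Theorem \ref{thm:main} is new already for stationary varifolds.

Several ingredients have older roots. The angle around the boundary was used by Allard \cite{allard75} and by Hardt and Simon \cite{HS} to classify tangent cones. Composition with a convex function on the target is classical for harmonic maps \cite{gordon}, and weighted forms of Huisken's formula \cite{huisken} go back to \cite{EH}. The use of the maximum principle to confine the flow near $\Gamma$ follows \cite{gasparetto}, with a different barrier.

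\subsection{Structure of the paper}
Section \ref{sec:notation} fixes the notation, and Section \ref{sec:properties} gathers the standard facts that we need. The core of the paper is Section \ref{sec:uniqueness}, where we prove \eqref{eq:intro}, Theorem \ref{thm:main} and Corollary \ref{cor:convex}. The barrier argument used there is given in Section \ref{sec:barrier}. Theorem \ref{thm:structure} is proved in Section \ref{sec:structure}, with one estimate postponed to Appendix \ref{app}.

\section{Preliminaries, notation and definitions}\label{sec:notation}

We fix integers $1\le m<d$, an exponent $\alpha\in(0,1)$, an open set $U\subset\RR^d$, an open interval $I$ and a properly embedded $(m-1)$-dimensional $C^{1,\alpha}$ submanifold $\Gamma$ of $U$. We write $d\Gamma$ for $d\haus^{m-1}\rest\Gamma$. Unless stated otherwise, constants $C$ may depend on the flow and on the compact region of space-time under consideration.

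Subspaces are identified with their orthogonal projections, and $A\colon B$ is the scalar product of matrices. When an $m$-plane $T$ is understood, $\xi^\top$ and $\xi^\perp$ are the components of $\xi$ in $T$ and $T^\perp$, and $\dive_TF=T\colon\nabla F$.

\subsection{Integral Brakke flows with boundary}

\begin{definition}\label{def:bf}
An integral Brakke flow with boundary $\Gamma$ in $U\times I$ is a family $\Mb=\{M_t\}_{t\in I}$ of Radon measures on $U$ such that, for some $Q<\infty$:
\begin{enumerate}
\item for almost every $t$, $M_t$ is the weight of an integral $m$-varifold with tangent planes $T=T_xM_t$, and
\begin{equation}\label{eq:firstvar}
\int(\dive_TF+H\cdot F)\,dM_t=\int\nu\cdot F\,d\Gamma\qquad\text{for all }F\in C^1_c(U;\RR^d),
\end{equation}
where $H\perp T$, $\nu\perp\Gamma$ and $|\nu|\le Q$;
\item $1+|H|^2$ is locally integrable with respect to $dM_t\,dt$;
\item for $[a,b]\subset I$ and every non-negative $\phi\in C^1_c(U\times[a,b])$,
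\begin{equation}\label{eq:brakke}
\int\phi\,dM_t\Big|_{t=a}^{t=b}\le\int_a^b\!\!\int\big(-\phi|H|^2+H\cdot\nabla\phi+\partial_t\phi\big)\,dM_t\,dt.
\end{equation}
\end{enumerate}
\end{definition}

For $Q=1$ this is the class of \cite{white,gasparetto}; the two orthogonality conditions are automatic, see \cite[\S5]{brakke} and \cite[\S3.1]{allard75}. A flow given up to a final time can be extended by zero, so taking $I$ open is no restriction. A \emph{stationary varifold with boundary $\Gamma$} is a flow which does not depend on $t$ and has $H=0$. The \emph{space-time track} $\Sigma$ is the closure of $\bigcup_t\supp M_t\times\{t\}$ in $U\times I$.

Adding \eqref{eq:firstvar} to \eqref{eq:brakke}, we obtain, for any compactly supported $C^1$ vector field $F(x,t)$,
\begin{equation}\label{eq:master}
\int\phi\,dM_t\Big|_{t=a}^{t=b}\le\int_a^b\!\!\int A(\phi,F)\,dM_t\,dt-\int_a^b\!\!\int\nu\cdot F\,d\Gamma\,dt,
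\end{equation}
where\[
A(\phi,F)=-\phi|H|^2+H\cdot(\nabla\phi+F)+\partial_t\phi+\dive_TF.
\]

\subsection{Coordinates at a boundary point}\label{sec:coord}
When working at $X_0\in\Gamma\times I$, we translate so that $X_0=(0,0)$ and set $\Gamma_0=T_0\Gamma$. We write
\[
x=y+z,\quad y\in\Gamma_0,\quad z\in\Gamma_0^\perp,\qquad\rho=|z|,\qquad\omega=z/\rho\in\Sph,\qquad\tau=-t,
\]
where $\Sph$ is the unit sphere of $\Gamma_0^\perp$. For $x\notin\Gamma_0$, let $S=\Gamma_0\oplus\RR\omega$, an $m$-plane containing $x$, and let $P=S^\perp$, the tangent space to $\Sph$ at $\omega$. The \emph{tilt} of an $m$-plane $T$ at $x$ is
\[
E=T\colon P=\tfrac12|T-S|^2=\sum_{i=1}^{m-1}|e_i^\perp|^2+|\omega^\perp|^2,
\]
where $e_1,\dots,e_{m-1}$ is an orthonormal basis of $\Gamma_0$. In particular
\begin{equation}\label{eq:tilt}
|\omega^\perp|^2\le E,\qquad|x^\perp|^2\le|x|^2E.
\end{equation}
Near the origin, $\Gamma$ is the graph of a $C^{1,\alpha}$ map $\gamma\colon\Gamma_0\to\Gamma_0^\perp$ with $\gamma(0)=0$ and $D\gamma(0)=0$. We set
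\[
\tz=z-\gamma(y),\qquad\trho=|\tz|.
\]
For a given center $(y_1,t_1)$, we use the parabolic distance and the backward cylinders
\[
s=\big(|y-y_1|^2+|t-t_1|\big)^{1/2},\qquad\Cc_R(y_1,t_1)=\{s\le R,\ \trho\le R,\ t\le t_1\}.
\]

\section{Properties of integral Brakke flows with boundary}\label{sec:properties}

The facts in this section are known for $Q=1$, or are routine. We include short proofs in the form that we need.

\subsection{Monotonicity properties}
For $X_0=(x_0,t_0)$ and $\tau=t_0-t>0$, let
\[
\Psi=(4\pi\tau)^{-m/2}e^{-|x-x_0|^2/(4\tau)},\qquad V=H+\frac{(x-x_0)^\perp}{2\tau}.
\]
For every $m$-plane $T$ one has
\begin{equation}\label{eq:kernel}
\partial_t\Psi+\dive_T\nabla\Psi=-\Psi\frac{|(x-x_0)^\perp|^2}{4\tau^2}.
\end{equation}
Fix a cut-off function $\chi\in C_c^\infty(U;[0,1])$ with small support, equal to $1$ near the points under consideration, and let $\Theta(X_0,r)=\int\chi\Psi\,dM_{t_0-r^2}$. If $h=\dist(x_0,\Gamma)$ and $k\ge0$, then
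\begin{equation}\label{eq:gamma}
\int\chi|x-x_0|^k\Psi\,d\Gamma\le C\tau^{(k-1)/2}e^{-h^2/(8\tau)}.
\end{equation}

\begin{proposition}[Huisken monotonicity formula]
For $X_0\in\Gamma\times I$ and small $0<r'<r$,
\begin{equation}\label{eq:huisken}
\Theta(X_0,r')+\int_{t_0-r^2}^{t_0-r'^2}\!\!\int\chi\Psi|V|^2\,dM_t\,dt\le\Theta(X_0,r)+Cr^\alpha.
\end{equation}
Moreover, for all small $r$ and locally uniformly in $(x,t)\in U\times I$,
\begin{equation}\label{eq:mdr}
M_t(B_r(x))\le Cr^m.
\end{equation}
\end{proposition}
\begin{proof}
Compare \cite[Theorem 6.1]{white} and \cite[Section 3.1]{gasparetto}. Let $X_0\in U\times I$ be arbitrary and use \eqref{eq:master} with $\phi=\chi\Psi$ and $F=\chi\nabla\Psi$. By \eqref{eq:kernel}, $A(\phi,F)$ equals $-\chi\Psi|V|^2$ plus terms containing $\nabla\chi$, which are bounded by $C\tau(1+|H|)$. Since $\nu\perp\Gamma$, on $\Gamma$ we have
\[
|\nu\cdot(x-x_0)|\le C\big(h+|x-x_0|^{1+\alpha}\big).
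\]
By \eqref{eq:gamma}, the boundary term is at most $Cr^\alpha+C\int_0^\infty h\tau^{-3/2}e^{-h^2/(8\tau)}d\tau$. The last integral vanishes if $h=0$, which gives \eqref{eq:huisken}. Otherwise it is an absolute constant. Since the mass is locally bounded by \eqref{eq:brakke}, $\Theta(X_0,r)$ is locally bounded, and \eqref{eq:mdr} follows.
\end{proof}

Thus the density $\Theta(X_0)=\lim_{r\to0}\Theta(X_0,r)$ exists on $\Gamma\times I$. Applying \eqref{eq:huisken} at nearby centers, from a fixed initial time, gives
\begin{equation}\label{eq:usc}
\limsup_{\Gamma\times I\ni X\to X_0,\ r\to0}\Theta(X,r)\le\Theta(X_0).
\end{equation}
In particular $\Theta$ is upper semicontinuous on $\Gamma\times I$. The book \eqref{eq:book} has density $\frac12\sum\theta_i$.

We record a consequence of \eqref{eq:mdr}, in the coordinates of Section \ref{sec:coord}. For $\kappa\in(0,1)$ and $L>0$, the set $\{\rho\le L|x|^{1+\kappa}\}\cap B_r$ is covered by $Cr^{-\kappa(m-1)}$ balls of radius $r^{1+\kappa}$, so its mass is at most $Cr^{m+\kappa}$. Summing over dyadic annuli,
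\begin{equation}\label{eq:thin}
\int_{\{\rho\le L|x|^{1+\kappa}\}}\chi\Psi\,dM_t+\int\chi|x|^\kappa\Psi\,dM_t\le C\tau^{\kappa/2}.
\end{equation}

\subsection{Blow-ups}
For $X=(x,t)$ and $r>0$, define the rescaled flow by $M^{X,r}_{t'}(B)=r^{-m}M_{t+r^2t'}(x+rB)$. Let $X_j\to X_0$ in $\Gamma\times I$ and $r_j\to0$, and write $M^j_t=M^{X_j,r_j}_t$. For non-negative $\phi\in C^2_c(\RR^d)$, we have $-\phi|H|^2+H\cdot\nabla\phi\le|\nabla\phi|^2/(4\phi)\le C_\phi$. Hence, by \eqref{eq:mdr}, there is $C$ independent of $j$ such that
\begin{equation}\label{eq:semi}
t\mapsto M^j_t(\phi)-Ct\quad\text{is non-increasing}.
\end{equation}
Along a subsequence, therefore, $M^j_t\weakly M'_t$ for every $t\in\RR$ (see \cite[\S7]{ilmanen}). We call $\{M'_t\}$ a \emph{blow-up} at $X_0$. A \emph{tangent flow} is the restriction to $t<0$ of a blow-up with $X_j=X_0$.

By \eqref{eq:mdr}, $M'_t(\Gamma_0)=0$, and integrals of continuous functions with Gaussian decay pass to the limit. If $M'_t$ does not depend on $t$, the convergence is locally uniform in $t$, by \eqref{eq:semi}.

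We will use Brakke's clearing-out lemma away from the boundary \cite[Proposition 3.6]{tonegawa}: there are $c_1,c_2>0$, depending on the constant in \eqref{eq:mdr}, such that
\begin{equation}\label{eq:clear}
M_{t-c_1r^2}(B_r(x))\ge c_2r^m\quad\text{whenever $(x,t)\in\Sigma$, $r$ is small and $B_r(x)\cap\Gamma=\emptyset$.}
\end{equation}
It has the following consequence. If points of the rescaled tracks converge to $(x,t)$ and $x\notin\Gamma_0$, then $(x,t)$ lies in the closure of $\bigcup_{t'<t}\supp M'_{t'}\times\{t'\}$.

\begin{lemma}\label{lem:book}
Let $J\subset\RR$ be an open interval. Assume that $\iint_K(|H|^2+E)\,dM^j_t\,dt\to0$ for every compact set $K\subset(\RR^d\setminus\Gamma_0)\times J$. Then $M'_t$ is an open book with spine $\Gamma_0$ for almost every $t\in J$, and $t\mapsto M'_t$ is non-increasing on $J$.
\end{lemma}
\begin{proof}
The monotonicity follows from \eqref{eq:brakke}, with test functions supported outside $\Gamma_0$.

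Along a subsequence and for almost every $t$, the integral of $|H|^2+E$ with respect to $M^j_t$ tends to zero locally in $\RR^d\setminus\Gamma_0$. By Allard's compactness theorem \cite[6.4]{allard72}, $M'_t$ is the weight of an integral varifold which is stationary in $\RR^d\setminus\Gamma_0$ and whose tangent plane is $S$ almost everywhere.

For $\phi\in C^1_c(\RR^d\setminus\Gamma_0)$, we have $\dive_S(\phi e_i)=\partial_{y_i}\phi$ and $\dive_S(\phi\omega)=\partial_\rho\phi$. Therefore, in the coordinates $(y,\rho,\omega)$, $M'_t=\Lc^{m-1}\times\Lc^1\times\mu$ for a finite measure $\mu$ on $\Sph$. The $m$-density of this measure at $y+\rho\omega$ is $\mu(\{\omega\})$. It is a positive integer $M'_t$-almost everywhere, so $\mu$ is a finite sum of atoms with integer weights.
\end{proof}

\subsection{Maximum principle}
The next statement is contained in \cite[Section 3.2]{gasparetto}; see also \cite{AS}.

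\begin{proposition}[Maximum principle]\label{prop:max}
Let $X_1=(x_1,t_1)\in\Sigma$ with $x_1\notin\Gamma$, and let $\Phi$ be $C^2$ near $X_1$. If $T\colon D^2\Phi>\partial_t\Phi$ at $X_1$ for every $m$-plane $T$, then $\Phi|_{\Sigma\cap\{t\le t_1\}}$ does not have a local maximum at $X_1$.
\end{proposition}
\begin{proof}
Assume that it does. Subtracting $|x-x_1|^4+(t-t_1)^2$, we make the maximum strict. For $c$ slightly below $\Phi(X_1)$, let $\phi=((\Phi-c)^+)^4$. In a small backward cylinder around $X_1$, $\phi$ vanishes at the points of $\Sigma$ near the parabolic boundary, and $A(\phi,-\nabla\phi)\le0$. By \eqref{eq:master}, the integral of $\phi$ over each time slice of the cylinder is zero. This contradicts \eqref{eq:clear}.
\end{proof}

\section{Uniqueness of the tangent flow}\label{sec:uniqueness}

Throughout this section we use the coordinates of Section \ref{sec:coord}, and $\Psi$ and $V$ are centered at the origin. For a fixed small $\tau_0>0$, the \emph{total tilt} at $X_0$ is
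\[
\Ec(X_0)=\int_{-\tau_0}^0\int\chi E\,\frac\Psi\tau\,dM_t\,dt\in[0,\infty].
\]
We will show that $\Ec(X_0)<\infty$ implies uniqueness, and that $\Ec(X_0)<\infty$ if the flow lies in a wedge. To pass from a hypothesis on one tangent flow to a property of the flow itself, we need the following result, which is proved in Section \ref{sec:barrier}.

\begin{proposition}[Boundary behavior]\label{prop:wedge}
For every $\delta\in(0,1)$ there is $\eps>0$, depending only on $d$, $\alpha$ and $\delta$, with the following property. Let $\Mb$ be defined in a neighborhood of $\Cc_2(0,0)$, and let $\Gamma$ be there the graph of a map $\gamma$ with $|D\gamma|\le1$ and $[D\gamma]_\alpha\le\eps$. If $v\in\Sph$ and
\[
\Sigma\cap\Cc_2(0,0)\subset\{\tz\cdot v\ge\delta\trho-\eps\},
\]
then $\Sigma\cap\Cc_1(0,0)\subset\{\tz\cdot v\ge\frac\delta2\trho\}$.
\end{proposition}

Together with Theorem \ref{thm:main}, this shows that a flow which is $\eps$-close to a wedge has a unique tangent flow at every boundary point of a smaller cylinder, however large its mass is.

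\subsection{Monotonicity of the angular distribution}
For $g\in C^\infty(\Sph)$, let $\nabla g$ and $D^2g$ be its spherical gradient and Hessian. We regard $D^2g(\omega)$ as a symmetric matrix which vanishes on $S$. Define
\[
I_g(t)=\int\chi\,g(\omega)\frac{\rho^2}{\tau}\Psi\,dM_t.
\]

\begin{proposition}\label{prop:mono}
Let $g\in C^\infty(\Sph)$ be non-negative. There is $R_g\in L^1(-\tau_0,0)$ such that, for $-\tau_0\le a<b<0$,
\begin{equation}\label{eq:mono}
I_g(b)-I_g(a)\le\int_a^b\!\!\int\chi\,\big(gE-T\colon D^2g\big)\frac\Psi\tau\,dM_t\,dt+\int_a^bR_g\,dt.
\end{equation}
\end{proposition}
\begin{proof}
\textbf{Step 1: a pointwise identity.} Let
\[
f=\frac{\rho^2g(\omega)}\tau,\qquad Y=\rho\,\nabla g(\omega),\qquad\phi=f\Psi,\qquad F=f\nabla\Psi-\frac\Psi\tau Y.
\]
We claim that, outside $\Gamma_0$, for every $m$-plane $T$ and every $H\perp T$,
\begin{equation}\label{eq:identity}
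A(\phi,F)=\frac\Psi\tau\Big(-g\,|\rho V-\omega^\perp|^2+g\,|\omega^\perp|^2-T\colon D^2g\Big).
\end{equation}
The derivative of $Y$ in a direction $\xi$ is
\[
D_\xi Y=(\xi\cdot\omega)\nabla g+D^2g\,\xi-(\xi\cdot\nabla g)\,\omega.
\]
In the scalar product with $\xi$, the first and the last term cancel. Hence $\dive_TY=T\colon D^2g$.

Now set $w=x/(2\tau)$, so that $\nabla\Psi=-\Psi w$ and $V=H+w^\perp$. Since $\nabla f=(2gz+Y)/\tau$ and $\partial_tf=f/\tau$, we find
\begin{align*}
H\cdot(\nabla\phi+F)&=\Psi\Big(-2f\,H\cdot w+\frac{2g}\tau\,z\cdot H\Big),\\
\partial_t\phi&=f\,\partial_t\Psi+\frac f\tau\Psi,\\
\dive_TF&=f\dive_T\nabla\Psi-\frac{2g}\tau\Psi\,z\cdot w^\top-\frac\Psi\tau\,T\colon D^2g.
\end{align*}
By \eqref{eq:kernel}, $\partial_t\Psi+\dive_T\nabla\Psi=-\Psi|w^\perp|^2$. Moreover $z\cdot w=\rho^2/(2\tau)$, so that
\[
\frac f\tau-\frac{2g}\tau\,z\cdot w^\top=\frac{2g}\tau\,z\cdot w^\perp.
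\]
Adding the three lines and $-\phi|H|^2$, we obtain
\[
A(\phi,F)=\Psi\Big(-f|V|^2+\frac{2g}\tau\,z\cdot V-\frac1\tau\,T\colon D^2g\Big).
\]
Since $V\perp T$, we have $z\cdot V=\rho\,\omega^\perp\cdot V$, and \eqref{eq:identity} follows by completing the square.

\textbf{Step 2: integration.} We use \eqref{eq:master} with $\chi\phi$ and $\chi F$. The function $\phi$ is $C^1$. The field $Y$ is smooth outside $\Gamma_0$ and satisfies $|Y|\le C\rho$ and $|\nabla Y|\le C$. Cutting it off in $\{\rho\le\sigma\}$ gives smooth fields which converge uniformly and have bounded gradients. As $M_t(\Gamma_0)=0$, \eqref{eq:master} holds for $\chi F$ by dominated convergence.

The terms which contain $\nabla\chi$ are supported away from the origin and are bounded by $C(1+|H|)$, so they are integrable. On $\Gamma$ we have $\rho\le C|x|^{1+\alpha}$, and \eqref{eq:gamma} gives
\[
\int\chi|\nu\cdot F|\,d\Gamma\le C\int\chi\Psi\Big(\frac{\rho^2|x|}{\tau^2}+\frac\rho\tau\Big)d\Gamma\le C\tau^{\alpha/2-1},
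\]
which is integrable in time. We conclude by \eqref{eq:identity} and \eqref{eq:tilt}.
\end{proof}

\begin{proposition}\label{prop:unique}
If $\Ec(X_0)<\infty$, then $\Mb$ is tangent to an open book at $X_0$.
\end{proposition}
\begin{proof}
Let $g\ge0$ be smooth. Since $|T\colon D^2g|\le C_gE$, the right-hand side of \eqref{eq:mono} is bounded by the integral over $(a,b)$ of a fixed function in $L^1(-\tau_0,0)$. As $I_g\ge0$, the limit
\[
L(g)=\lim_{t\nearrow0}I_g(t)
\]
exists and is finite.

Let $\{M'_t\}_{t<0}$ be the tangent flow along a sequence $r_j\to0$. The integrals of $E\Psi/\tau$ and of $|V|^2\Psi$ with respect to $dM_t\,dt$ are scale invariant. They are finite near the origin, by assumption and by \eqref{eq:huisken}. Hence, for the rescaled flows, $E$ and $|V|^2$ tend to zero in $L^1$ on compact subsets of $\{t<0\}$. By \eqref{eq:tilt}, so does $|H|^2$.

By Lemma \ref{lem:book}, for almost every $t<0$ the measure $M'_t$ is an open book. Let $\mu_t=\sum\theta_i\delta_{\omega_i}$ be the corresponding measure on $\Sph$. The integral of $\rho^2\Psi/\tau$ over a page is $1$, so
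\[
\int g\,d\mu_t=\int g(\omega)\frac{\rho^2}\tau\Psi\,dM'_t=\lim_{j\to\infty}I_g(r_j^2t)=L(g).
\]
Thus $\mu_t$ depends neither on $t$ nor on the sequence. Since $t\mapsto M'_t$ is non-increasing, $M'_t$ equals this book for every $t<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We say that a compact set $K\subset\Sph$ is \emph{convex supporting} if there is $\psi\in C^\infty(\Sph)$ whose spherical Hessian is positive definite at every point of $K$. We need three examples:
\begin{itemize}
\item a compact subset of an open hemisphere $\{\omega\cdot v>0\}$, with $\psi=-\omega\cdot v$;
\item a finite disjoint union of such sets;
\item when $\Sph$ is a circle, a proper closed arc, with $\psi$ equal to the square of an angle function near the arc.
\end{itemize}

\begin{proposition}\label{prop:finite}
Let $K\subset\Sph$ be convex supporting and let $L>0$. Assume that $\omega\in K$ at every point of $\Sigma\cap\{t<0\}$ near $X_0$ at which $\rho>L|x|^{1+\alpha}$. Then $\Ec(X_0)<\infty$, and so $\Mb$ is tangent to an open book at $X_0$.
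\end{proposition}
\begin{proof}
We may assume $\psi\ge0$. For $\lambda$ large, $g=e^{\lambda\psi}$ satisfies $g\ge1$ and $D^2g\ge2gP$ on $K$. Therefore
\[
gE-T\colon D^2g\le-E\quad\text{if }\omega\in K,
\]
while the left-hand side is bounded everywhere. Take $\tau_0$ and the support of $\chi$ small. By \eqref{eq:mono} and \eqref{eq:thin},
\[
\int_{-\tau_0}^b\int\chi E\,\frac\Psi\tau\,dM_t\,dt\le I_g(-\tau_0)+\int_{-\tau_0}^0\big(|R_g|+C\tau^{\alpha/2-1}\big)\,dt.
\]
It remains to let $b\nearrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let the tangent flow along $r_j\to0$ be supported in $\{z\cdot v\ge\delta\rho\}$. The rescaled maps $\gamma$ tend to zero locally in $C^{1,\alpha}$. By the consequence of \eqref{eq:clear} noted above, for $j$ large the rescaled flow satisfies the assumptions of Proposition \ref{prop:wedge}. Hence $\tz\cdot v\ge\delta\trho/2$ on $\Sigma\cap\{t\le0\}$ near the origin.

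Since $|z-\tz|\le C|x|^{1+\alpha}$, there is $L$ such that $\omega\cdot v\ge\delta/4$ at those points of this set where $\rho>L|x|^{1+\alpha}$. Proposition \ref{prop:finite} applies with $K=\{\omega\cdot v\ge\delta/4\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Fix a boundary point, which we take to be $(0,0)$, and $t_1<0$ in $I$.

In the first case, $\Omega$ lies in a ball of some radius $R$ whose boundary passes through the origin. Thus $|x|^2\le2R\,x\cdot v$ on $\overline\Omega$ for a unit vector $v$, which is necessarily orthogonal to $\Gamma_0$. For $\xi\in\Sph$ and $\delta>0$, let
\[
\Phi=\frac{|x|^2+t}{4R}-x\cdot v+\delta\,x\cdot\xi.
\]
Then $T\colon D^2\Phi>\partial_t\Phi$ for every $T$, and $\Phi\le(t-|x|^2)/(4R)+\delta\,x\cdot\xi$ on $\overline\Omega$. Since $|z|\le C|x|^2$ on $\Gamma$, we can fix $\delta$, independent of $\xi$, so that $\Phi\le0$ on $\Gamma\times[t_1,0]$ and on $\overline\Omega\times\{t_1\}$. By Proposition \ref{prop:max}, $\Phi\le0$ on $\Sigma\cap\{t_1\le t\le0\}$. As $\xi$ is arbitrary, on this set
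\[
z\cdot v\ge\delta\rho+\frac t{4R}.
\]
The last term disappears under parabolic blow-up, and Theorem \ref{thm:main} applies.

In the second case, $\Sph$ is a circle. If $v\in\Sph$ is the inner normal to $\Omega$ at the origin, then $z\cdot v\ge-C|x|^{1+\alpha}$ on $\overline\Omega$ near the origin. Proposition \ref{prop:finite} applies with the arc $K=\{\omega\cdot v\ge-1/2\}$.
\end{proof}

\section{Boundary behavior}\label{sec:barrier}

Proposition \ref{prop:wedge} is a special case of the next lemma. For later use, the lemma concerns a part of the track which is separated from the rest only outside a tube around $\Gamma$. We set $p=1+\alpha$.

\begin{lemma}\label{lem:barrier}
For every $\delta\in(0,1)$ there is $\eps=\eps(d,\alpha,\delta)>0$ with the following property. Let $\Mb$ be defined in a neighborhood of $\Cc=\Cc_1(y_1,t_1)$, and let $\Gamma$ be there the graph of a map $\gamma$ with $|D\gamma|\le1$ and $[D\gamma]_\alpha\le\eps$. Let $b\ge0$, let $\ell\in\Gamma_0^\perp$ with $|\ell|\le2$, and let $\Sigma'\subset\Sigma\cap\Cc$ be a compact set such that:
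\begin{enumerate}
\item $\Sigma'\cap\{\trho>b+\eps s^p\}$ is relatively open in $\Sigma\cap\Cc$;
\item $\ell\cdot\tz\ge\delta\trho-\eps$ on $\Sigma'$.
\end{enumerate}
Then $\ell\cdot\tz\ge-3b-s^p$ on $\Sigma'$.
\end{lemma}
\begin{proof}
Let $\zeta=z-\gamma(y_1)-D\gamma(y_1)(y-y_1)$. This is an affine function of $x$, and $|\zeta-\tz|\le\eps s^p$. For $\sigma\ge0$ define
\[
a=(|\zeta|^2+\sigma^2)^{1/2},\qquad\Phi_\sigma=-\ell\cdot\zeta+\eta\big(\Lambda a^p-(a^2+s^2)^{p/2}\big),
\]
where $s^2=|y-y_1|^2+t_1-t$, and $\Lambda\ge1$ and $\eta>0$ are to be chosen.

Let $\sigma>0$. As a function of $\zeta$, $a^p$ has Hessian at least $p\alpha\,a^{p-2}$ times the identity. Every $m$-plane $T$ contains a unit vector orthogonal to $\Gamma_0$, because $\dim\Gamma_0=m-1$, and the derivative of $\zeta$ along that vector has length one. Hence
\[
T\colon D^2(a^p)\ge p\alpha\,a^{p-2}.
\]
On the other hand, the Hessian and the time derivative of $(a^2+s^2)^{p/2}$ are bounded by $C(d)(a^2+s^2)^{(p-2)/2}\le C(d)a^{p-2}$. We fix $\Lambda=\Lambda(d,\alpha)$ so large that $T\colon D^2\Phi_\sigma>\partial_t\Phi_\sigma$ in $\Cc$ for every $T$.

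By Proposition \ref{prop:max} and the first assumption, the maximum of $\Phi_\sigma$ over $\Sigma'$ is attained where $s=1$, or $\trho=1$, or $\trho\le b+\eps s^p$. Letting $\sigma\to0$, the same is true for $\Phi_0$.

Now choose $\eta=\delta/(4\Lambda)$ and $\eps=\eta/6$. In $\Cc$ we have $|\zeta|\le2$, hence $|\zeta|^p\le2|\zeta|$ and
\[
\Phi_0\le-\ell\cdot\zeta+\frac\delta2|\zeta|-\eta s^p\le-\ell\cdot\tz+\frac\delta2\trho-\frac\eta2s^p.
\]
By the second assumption, the right-hand side is at most $\eps-\frac\delta2\trho-\frac\eta2s^p$ on $\Sigma'$, which is negative if $s=1$ or $\trho=1$. Where $\trho\le b+\eps s^p$, it is at most $3\trho-\frac\eta2s^p\le3b$. Thus $\Phi_0\le3b$ on $\Sigma'$.

Finally, $(|\zeta|^2+s^2)^{p/2}\le|\zeta|^p+s^p$ gives
\[
\Phi_0\ge-\ell\cdot\zeta-\eta s^p\ge-\ell\cdot\tz-(\eta+2\eps)s^p,
\]
and $\eta+2\eps\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wedge}]
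Take $\eps=\eps(d,\alpha,\delta/2)$ from the lemma. Consider a point of $\Sigma\cap\Cc_1(0,0)$, with coordinates $(y_1,z_1,t_1)$. For $\xi\in\Sph$, apply the lemma with $b=0$, $\Sigma'=\Sigma\cap\Cc_1(y_1,t_1)$ and $\ell=v-\frac\delta2\xi$. At the given point $s=0$, so $\tz\cdot v\ge\frac\delta2\,\tz\cdot\xi$ there. We conclude by maximizing over $\xi$.
\end{proof}

\section{Decomposition and $C^{1,\beta}$ regularity}\label{sec:structure}

The first item of Theorem \ref{thm:structure} follows from Proposition \ref{prop:unique} and the next lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:ae}
$\Ec(X)<\infty$ for $\haus^{m-1}\times\Lc^1$-almost every $X\in\Gamma\times I$.
\end{lemma}

Let $\Rc$ be the set of those $X\in\Gamma\times I$ at which some tangent flow is a static open book and $\Theta|_{\Gamma\times I}$ has a local minimum. For $\omega_0\in\Sph$, let
\[
K(\omega_0,\delta)=\{z\in\Gamma_0^\perp\colon\big|z-|z|\omega_0\big|\le\delta|z|\}.
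\]
The remaining items are contained in the following statement, which does not require the book to lie in a wedge.

\begin{theorem}[Decomposition]\label{thm:split}
The set $\Rc$ is relatively open and dense in $\Gamma\times I$. Let $X_0=(0,0)\in\Rc$, and let the book $\Bb$ in \eqref{eq:book} be a tangent flow at $X_0$. Then:
\begin{enumerate}
\item for every $\delta>0$, in a neighborhood of $X_0$ we have $\Sigma\setminus(\Gamma\times I)\subset\bigcup_i\{\tz\in K(\omega_i,\delta)\}$;
\item every blow-up at $X_0$, including those with moving centers, equals $\Bb$ at all times;
\item $\Mb$ is tangent to an open book $\Bb_X$ at every $X\in\Rc$, and $X\mapsto\Bb_X$ is continuous;
\item if $\theta_i=1$ and $\delta$ is small, then near $X_0$ the part of the flow in $\{\tz\in K(\omega_i,\delta)\}$ is a graph of multiplicity one, smooth outside $\Gamma$ and $C^{1,\beta}$ up to $\Gamma$.
\end{enumerate}
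\end{theorem}
\begin{proof}
Let $N=\sum\theta_i$, so that $\Theta(X_0)=N/2$.

\textbf{Step 1: every blow-up at $X_0$ is a static open book of density $N/2$.}
Since $\Theta\ge N/2$ near $X_0$ on $\Gamma\times I$, \eqref{eq:huisken} and \eqref{eq:usc} show that, as $X\to X_0$ in $\Gamma\times I$ and $r\to0$,
\begin{equation}\label{eq:pinch}
\Theta(X,r)\to\frac N2,\qquad\int_{t_X-r^2}^{t_X}\int\chi\Psi_X|V_X|^2\,dM_t\,dt\to0.
\end{equation}
Here $t_X$ is the time coordinate of $X$, and $\Psi_X$ and $V_X$ are centered at $X$.

Consider a blow-up sequence. Every $(y_*,t_*)\in\Gamma_0\times\RR$ is a limit of boundary points of the rescaled flows. By \eqref{eq:pinch}, the field $H+(x-y_*)^\perp/(2(t_*-t))$ tends to zero in $L^2$ on compact subsets of $\{t<t_*\}$. Using two values of $t_*$ and $y_*=0,e_1,\dots,e_{m-1}$, we deduce that $H$, $x^\perp$ and all the $e_i^\perp$ tend to zero in $L^2$ on compact subsets of $\RR^d\times\RR$. Hence so does $z^\perp$, and Lemma \ref{lem:book} applies with $J=\RR$.

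For almost every $t$, $M'_t$ is therefore an open book, and by \eqref{eq:pinch} its density is $N/2$. Since $t\mapsto M'_t$ is non-increasing, it is constant.

\textbf{Step 2: confinement.}
Take $\delta$ so small that the cones $K(\omega_i,2\delta)$ meet only at the origin. Call a point of $\Sigma$ \emph{bad} if $\trho>0$ and $\tz\notin\bigcup_iK(\omega_i,\delta)$. Assume, by contradiction, that bad points accumulate at $X_0$. Let $\eps=\eps(d,\alpha,\delta/4)$ be given by Lemma \ref{lem:barrier}.

Rescale around $X_0$ along a sequence which gives the tangent flow $\Bb$. By Step 1, we may assume that the rescaled flows converge to $\Bb$ at all times. By \eqref{eq:clear}, on compact sets their tracks $\Sigma^j$ lie within distance $o(1)$ of $(\Gamma_0\cup\supp\Bb)\times\RR$. In particular $\trho=o(1)$ at the bad points in any compact set.

Choose bad points $P_j\in\Sigma^j$ converging to the origin, and let $s_j$ be the function $s$ centered at the $(y,t)$-coordinates of $P_j$. Let $\mu_j>0$ be the supremum of $\trho-\frac\eps2s_j^p$ over the bad points with $s_j\le3$ and $\trho\le3$. Pick one such point $P_j^*$ at which the value is at least $\mu_j/2$, and set $r_j=\trho(P_j^*)$. Then
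\[
\frac{\mu_j}2+\frac\eps2s_j(P_j^*)^p\le r_j\to0.
\]
From now on, let $s$ and $\Cc=\Cc_1$ be centered at the coordinates $(y_j^*,t_j^*)$ of $P_j^*$. By the triangle inequality, for $j$ large every bad point in $\Cc$ satisfies
\[
\trho\le\mu_j+\frac\eps2s_j^p\le\mu_j+\eps s_j(P_j^*)^p+\eps s^p\le2r_j+\eps s^p.
\]
Hence the sets $\Sigma^j_i=\Sigma^j\cap\Cc\cap\{\tz\in K(\omega_i,\delta)\}$ satisfy the first assumption of Lemma \ref{lem:barrier} with $b=2r_j$. On $\Sigma^j_i$ we have $|\tz-\trho\,\omega_i|=o(1)$. So the second assumption holds, with $\delta/4$ in place of $\delta$, for every $\ell\in\Sph$ such that $\ell\cdot\omega_i\ge\delta/4$. For all such $\ell$ we conclude that
\begin{equation}\label{eq:halfspace}
\ell\cdot\tz\ge-6r_j-s^p\qquad\text{on }\Sigma^j_i.
\end{equation}

Now rescale again, by the factor $r_j$, around the boundary point $(y_j^*+\gamma(y_j^*),t_j^*)$. By Step 1, a subsequence converges to a static open book $\Bb'$. Let $\omega'$ be the direction of one of its pages. For every $R>2$, the point $(R\omega',-1)$ is a limit of rescaled points of $\Sigma^j_i$, where $i$ is determined by $\omega'\in K(\omega_i,\delta)$. By \eqref{eq:halfspace}, $R\,\ell\cdot\omega'\ge-6$ for all $R>2$. Thus $\ell\cdot\omega'\ge0$ whenever $\ell\in\Sph$ and $\ell\cdot\omega_i\ge\delta/4$, which gives
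\[
|\omega'-\omega_i|\le\arcsin(\delta/4)\le\delta/2.
\]
On the other hand, the rescaled points $P_j^*$ subconverge to a point $(\omega^*,0)$ with $\omega^*\in\Sph$ and $|\omega^*-\omega_i|\ge\delta$ for every $i$. By \eqref{eq:clear}, $\omega^*\in\supp\Bb'$. This contradiction proves item 1.

\textbf{Step 3: multiplicities.}
By Steps 1 and 2, every blow-up at $X_0$ is a static book whose pages are among those of $\Bb$. Let $\phi_i\in C_c(\RR^d)$ have integral $1$ on the $i$-th page and vanish on the others, and let $q_i(X,r)=M^{X,r}_{-1}(\phi_i)$.

As $(X,r)\to(X_0,0)$, the distance of $q_i(X,r)$ from the integers tends to zero. Moreover $q_i(X,r)-q_i(X',r')\to0$ whenever $r'/r\in[1/2,2]$ and the parabolic distance between $X$ and $X'$ is at most $r$. Indeed, static books are invariant under dilations and under translations in $\Gamma_0\times\RR$.

Fix a small scale $\lambda$ from the sequence which gives $\Bb$. If $X$ is close to $X_0$ and $r<\lambda$, finitely many such steps lead from $(X,r)$ to $(X,\lambda)$, and then to $(X_0,\lambda)$. So the integer nearest to $q_i(X,r)$ is $\theta_i$. This proves item 2.

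\textbf{Step 4: nearby points.}
Let $X=(x_1,t_1)\in\Gamma\times I$ be close to $X_0$, and let $\pi$ be the projection onto $(T_{x_1}\Gamma)^\perp$. Then
\[
\pi(x-x_1)=\pi\tz+O(|x-x_1|^{1+\alpha}),
\]
and $\pi$ is close to the identity on $\Gamma_0^\perp$. By item 1, the assumption of Proposition \ref{prop:finite} holds at $X$, with $K$ a disjoint union of small caps. Hence $\Mb$ is tangent to an open book $\Bb_X$ at $X$.

The density $\Theta(X)$ is then a multiple of $1/2$, and by \eqref{eq:pinch} it equals $N/2$. So $X\in\Rc$, and $\Rc$ is open. By item 2, $\Bb_X\weakly\Bb$ as $X\to X_0$. This proves item 3.

\textbf{Step 5: simple pages.}
Let $\theta_i=1$ and $S_i=\Gamma_0\oplus\RR\omega_i$. Consider a point near $X_0$ at small distance $r>0$ from $\Gamma$ along the $i$-th cone. By item 2, at scale $r$ around this point the flow is arbitrarily close to a static plane of multiplicity one parallel to $S_i$, both before and after the given time. By Brakke's regularity theorem \cite{brakke,KT,tonegawa2}, it is there a smooth graph over $S_i$, with small gradient and scale invariant estimates.

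By item 1, all points of the $i$-th piece which lie over a given point of $S_i$ belong to one such neighborhood. Therefore the piece is the graph of a single function $u$ over the $C^{1,\alpha}$ domain
\[
\{y+\varrho\,\omega_i\colon\varrho>\gamma(y)\cdot\omega_i\}\subset S_i,
\]
and $u$ attains continuously the time-independent boundary values $S_i^\perp\gamma$. Each component of $u$ solves
\[
\partial_tu=a^{kl}\partial_{kl}u,\qquad(a^{kl})=(\delta_{kl}+\partial_ku\cdot\partial_lu)^{-1},
\]
which we regard as a linear, uniformly parabolic equation with bounded coefficients.

Bounded solutions of such equations, with lateral boundary and data of class $C^{1,\alpha}$, satisfy a uniform pointwise $C^{1,\beta}$ estimate at the lateral boundary, with $\beta$ depending only on $m$, $\alpha$ and the ellipticity \cite[Theorem 2.1]{wang}. That is, in a parabolic cylinder of radius $r$ centered at a boundary point, $u$ differs by $O(r^{1+\beta})$ from a fixed affine function of the space variable. Interior Schauder estimates for this difference, at the scale of the distance from the boundary, give item 4.

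\textbf{Step 6: $\Rc$ is dense.}
Let $O\subset\Gamma\times I$ be relatively open and non-empty. By Lemma \ref{lem:ae} and Proposition \ref{prop:unique}, the points at which $\Mb$ is tangent to an open book are dense in $O$. Their densities are non-negative multiples of $1/2$, so we can choose one such point $X\in O$ with the least density. By upper semicontinuity, $\Theta\ge\Theta(X)$ on the whole of $O$. Hence $X\in\Rc$.
\end{proof}

For stationary varifolds, the condition on the density is automatic at a half-plane. This gives the following form of Allard's boundary theorem with multiplicity.

\begin{corollary}
Let $M$ be a stationary varifold with boundary $\Gamma$. Assume that some tangent cone at $x_0\in\Gamma$ is a half-plane of multiplicity $N$. Then, at every $x\in\Gamma$ near $x_0$, the tangent cone is unique, it is an open book of density $N/2$, and it depends continuously on $x$.
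\end{corollary}
\begin{proof}
Let $x_0=0$ and let $\omega_1$ be the direction of the half-plane. Given $\delta>0$, rescale and apply Lemma \ref{lem:barrier} as in the proof of Proposition \ref{prop:wedge}, with every $\ell\in\Sph$ such that $\ell\cdot\omega_1\ge\delta$. We find that $\tz\in K(\omega_1,2\delta)$ on $\supp M$ near the origin. So every blow-up at the origin is supported in the half-plane, and by the constancy theorem it is an integer multiple of it.

The function $\Theta(x,r)$ is continuous for $r>0$, and its distance from $\frac12\mathbb Z$ tends to zero as $(x,r)\to(0,0)$ with $x\in\Gamma$. Hence it tends to $N/2$. By Theorem \ref{thm:main}, which applies at all nearby boundary points, $\Theta(x)$ is a multiple of $1/2$. Thus $\Theta(x)=N/2$ near the origin, and Theorem \ref{thm:split} applies.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:ae}}\label{app}

We work in a small neighborhood of a point of $\Gamma$ and in a compact interval $J\subset I$. Let $h=\dist(\cdot,\Gamma)$. By Whitney's extension theorem \cite[Chapter VI]{stein}, there is a $C^{1,\alpha}$ map $Z$ with values in $\Gamma_0^\perp$ which agrees to first order with $z-\gamma(y)$ on $\Gamma$, is smooth outside $\Gamma$ and satisfies $|D^2Z|\le Ch^{\alpha-1}$. In a small neighborhood, $|Z|$ is comparable to $h$ and $DZ$ has a bounded right inverse. For $x\notin\Gamma$, consider the $m$-plane
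\[
\tilde S(x)=\{\xi\in\RR^d\colon DZ(x)\xi\in\RR\,Z(x)\}.
\]

\textbf{Step 1: an integral bound.}
The second derivative of $|Z|$ in the direction $\xi$ is
\[
\frac{\dist(DZ\,\xi,\RR Z)^2}{|Z|}+\frac Z{|Z|}\cdot D^2Z(\xi,\xi).
\]
Therefore, for every $m$-plane $T$,
\[
T\colon D^2|Z|\ge c\,\frac{|T-\tilde S|^2}h-Ch^{\alpha-1}.
\]
By \eqref{eq:mdr}, the mass of $\{h\le r\}\cap\supp\chi$ is at most $Cr$, so $\int\chi h^{\alpha-1}dM_t\le C$.

Let $\vartheta$ be smooth and non-decreasing, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. We test \eqref{eq:firstvar} with $F=\chi\,\vartheta(|Z|/\sigma)\nabla|Z|$. There is no boundary term, and the term of $\dive_TF$ which contains $\vartheta'$ is non-negative. Dropping it and letting $\sigma\to0$, we obtain
\begin{equation}\label{eq:carleson}
\int_J\int\chi\frac{|T-\tilde S|^2}h\,dM_t\,dt\le C+C\int_J\int_{\supp\chi}(1+|H|)\,dM_t\,dt<\infty.
\end{equation}

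\textbf{Step 2: averaging over the center.}
By \eqref{eq:gamma}, with the roles of $x$ and $x_0$ exchanged, the integral of $\Psi_{X_0}(x,t)/(t_0-t)$ over the nearby centers $X_0=(x_0,t_0)\in\Gamma\times(t,\infty)$ is at most
\[
C\int_0^\infty\tau^{-3/2}e^{-h(x)^2/(8\tau)}\,d\tau=\frac{C'}{h(x)}.
\]
By \eqref{eq:carleson} and Fubini's theorem, for almost every such $X_0$ and for $\tau_0$ small,
\begin{equation}\label{eq:aefinite}
\int_{t_0-\tau_0}^{t_0}\int\chi\,|T-\tilde S|^2\,\frac{\Psi_{X_0}}{t_0-t}\,dM_t\,dt<\infty.
\end{equation}

\textbf{Step 3: comparison of the two tilts.}
Fix such a point $X_0$. In the coordinates of Section \ref{sec:coord} centered at $X_0$, we have
\[
S=\{\xi\colon DZ(0)\xi\in\RR\,DZ(0)x\},
\]
and $|DZ(0)x|$ is comparable to $\rho$. Moreover
\[
|Z(x)-DZ(0)x|\le C|x|^{1+\alpha},\qquad|DZ(x)-DZ(0)|\le C|x|^\alpha.
\]
Hence $|\tilde S-S|\le C|x|^{\alpha/2}$ wherever $\rho\ge|x|^{1+\alpha/2}$, and there $E\le|T-\tilde S|^2+C|x|^\alpha$. On the complementary set, $E$ is bounded. By \eqref{eq:thin} and \eqref{eq:aefinite}, $\Ec(X_0)<\infty$. \qed

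\end{document}
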